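\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\par\noindent\textit{Proof.} }{\hfill$\Box$\medskip\par}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mr}{\operatorname{mr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\begin{center}
{\Large Zero Forcing and Minimum Rank in Interval Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\begin{abstract}
A set of vertices in a graph $G$ is a zero forcing set if, starting with these vertices blue and repeatedly letting a blue vertex with exactly one white neighbour turn that neighbour blue, we can make every vertex blue. The least size $Z(G)$ of such a set is an upper bound on the maximum nullity $M(G)$ of the real symmetric matrices described by $G$. In unit interval graphs, the two numbers are known to be equal and easy to compute. We settle their complexity in interval graphs: it is NP-hard to compute $Z(G)$, to compute $M(G)$ (equivalently, the minimum rank of $G$), and to decide whether they are equal. All three results come from one construction, which turns a planar set system into an interval graph whose zero forcing number and maximum nullity are, up to a common additive term, the covering number and the packing number of the system. Our starting point is the description of uniquely restricted matchings as ``strong independent sets'' of interval digraphs, due to Francis, Jacob and Jana.
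\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph on $n$ vertices, each of which is coloured blue or white. A blue vertex with exactly one white neighbour may \emph{force} that neighbour, which then becomes blue. A set of vertices is a \emph{zero forcing set} if, when exactly these vertices are blue at the start, some sequence of forces makes all vertices blue. The least size of a zero forcing set is the \emph{zero forcing number} $Z(G)$. A symmetric matrix $A$ over a field $\K$, indexed by $V$, \emph{fits} $G$ if for distinct $x,y\in V$ we have $A_{xy}\neq 0$ exactly when $xy\in E$. The \emph{minimum rank} $\mr^\K(G)$ is the least rank of such a matrix, and the \emph{maximum nullity} is $M^\K(G)=n-\mr^\K(G)$. We omit $\K$ when it is $\mathbb{R}$. The AIM work group~\cite{AIM} proved that $M^\K(G)\leq Z(G)$ and asked for which graphs equality holds over some field; see~\cite{Young} for later work on this question. Huang, Chang and Yeh~\cite{HCY} showed that in a connected unit interval graph with at least one edge, both $M(G)$ and $Z(G)$ are equal to $n$ minus the number of maximal cliques (see also~\cite{CJMZ,Cazals}). Computing $Z(G)$ is NP-hard in general~\cite{Aazami,Yang}, and this has recently been shown to remain so in co-bipartite graphs~\cite{Scheffler} and in split and bipartite graphs~\cite{RH}. The Grundy domination number, whose definition differs from that of $n-Z(G)$ only in allowing a vertex to be its own witness~\cite{BBG}, can be computed efficiently in all interval graphs~\cite{BGK}. To our knowledge, the complexity of both $Z(G)$ and $M(G)$ in interval graphs has remained open.

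We show that both problems are NP-hard in interval graphs. So is deciding whether the two numbers agree, and hence, unless $\mathrm{P}=\mathrm{NP}$, the question of~\cite{AIM} has no efficiently testable answer even in this class. The method comes from Francis, Jacob and Jana~\cite{FJJ}. Using the result of Golumbic, Hirst and Lewenstein~\cite{GHL} that a matching in an interval graph can be tested for unique restrictedness two edges at a time, they encoded each edge as a pair of intervals and obtained a strong independent set problem in an interval nest digraph. In Section~\ref{sec:digraphs}, we encode forces in a similar way, and see that their algorithm finds an optimal solution when all forces have to go in the same direction. In Section~\ref{sec:systems}, we single out a family of interval graphs in which zero forcing consists of two such nested problems that compete for the same points, and we bound the minimum rank of these graphs in the same terms. Section~\ref{sec:int} contains the main construction. From any planar set system $H$, it produces an interval graph $G$ and an integer $\kappa$ with
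$$Z(G)=\kappa+\tau(H)\qquad\mbox{and}\qquad M(G)=\kappa+\nu(H),$$
where $\tau(H)$ and $\nu(H)$ are the covering number and the packing number of $H$.

\section{Preliminaries}
Graphs and digraphs are finite and simple, and $N[x]$ is the closed neighbourhood of a vertex $x$. An \emph{interval graph} is the intersection graph of a family $\{I_x\}$ of closed real intervals. An \emph{interval digraph} is given by a pair $(S_x,T_x)$ of closed intervals for each vertex $x$; it has an arc from $x$ to $y\neq x$ exactly when $S_x\cap T_y\neq\emptyset$. If $T_x\subseteq S_x$ for every $x$, we speak of an \emph{interval nest digraph}. Following~\cite{FJJ}, we call a set of vertices of a digraph a \emph{strong independent set} if no two of its members are joined by arcs in both directions.

\begin{theorem}[\cite{FJJ}]\label{thm:fjj}
Given the intervals of an interval nest digraph on $N$ vertices, a largest strong independent set can be found in $O(N^4)$ time.
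\end{theorem}

By a \emph{force} of a graph we now mean any ordered pair $(x,y)$ of adjacent vertices. A sequence $(x_1,y_1),\ldots,(x_k,y_k)$ of forces is \emph{legal} if $y_j\notin N[x_i]$ whenever $i<j$. The following lemma is known, and we include its short proof.

\begin{lemma}[\cite{BBG}]\label{lem:legal}
In a graph $G$ on $n$ vertices, the greatest length of a legal sequence is $n-Z(G)$.
\end{lemma}
\begin{proof}
List the $n-Z(G)$ forces made from a minimum zero forcing set in the order in which they occur. Just after $x_i$ forces $y_i$, all of $N[x_i]$ is blue, while $y_j$ is still white for $j>i$. So the sequence is legal.

Conversely, take a legal sequence of length $k$. The vertices $y_i$ are distinct, since $y_i\in N[x_i]$. Colour all other vertices blue. Once $y_1,\ldots,y_{i-1}$ have been forced, $y_i$ is the only white vertex of $N[x_i]$, so $x_i$ is blue and can force it. Hence $Z(G)\leq n-k$.
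\end{proof}

\section{Interval Digraphs}\label{sec:digraphs}
The next lemma plays the part that the reduction to alternating cycles of length four plays in~\cite{FJJ,GHL}. It is a form of the known fact that interval bigraphs are chordal bipartite (see~\cite{Muller}). The case in which each $T_x$ is a single point is used in~\cite{RH} to compute covering sequences of interval hypergraphs.

\begin{lemma}\label{lem:acyclic}
Let $D$ be an interval digraph in which $S_x\cap T_x\neq\emptyset$ for every vertex $x$. Then every strong independent set of $D$ induces an acyclic digraph.
\end{lemma}
\begin{proof}
Suppose not, and let $x_1x_2\ldots x_k$ be a shortest directed cycle within the set. Then $k\geq 3$. Write $S_i,T_i$ for the intervals of $x_i$, and let $r$ be the least right endpoint of these $2k$ intervals. Exchanging $S_x$ and $T_x$ for all $x$ only reverses the arcs, so after relabelling we may assume that $r$ is the right endpoint of $S_2$. Both $T_2$ and $T_3$ meet $S_2$ and end no earlier than $r$, so both contain $r$. Note also that if two of the $2k$ intervals meet, then they have a common point that is at least $r$, namely the smaller of their right endpoints.

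If $T_2$ ends no later than $T_3$, then every point of $T_2$ that is at least $r$ lies in $T_3$. As $S_1$ meets $T_2$, it meets $T_3$, and the arc $(x_1,x_3)$ gives a shorter cycle. Otherwise, every point of $T_3$ that is at least $r$ lies in $T_2$. As $S_3$ meets $T_3$, it meets $T_2$, so $x_2$ and $x_3$ are joined in both directions. In each case we have a contradiction.
\end{proof}

Let $G$ be an interval graph with intervals $I_x=[l_x,r_x]$. We define $D(G)$ to be the interval digraph whose vertices are the forces of $G$, where the force $(x,y)$ is given the pair of intervals $(I_x,I_y)$.

\begin{theorem}\label{thm:encode}
If $G$ is an interval graph on $n$ vertices, then the largest size of a strong independent set in $D(G)$ is $n-Z(G)$.
\end{theorem}
\begin{proof}
There is an arc from $(x,y)$ to another force $(x',y')$ exactly when $y'\in N[x]$. Thus a set of forces can be arranged as a legal sequence exactly when it induces an acyclic subdigraph of $D(G)$. An acyclic set is strong independent, and the converse holds by Lemma~\ref{lem:acyclic}. The theorem now follows from Lemma~\ref{lem:legal}.
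\end{proof}

The digraph $D(G)$ need not be an interval nest digraph, but Theorem~\ref{thm:fjj} does apply to one half of it. Call a force $(x,y)$ \emph{rightward} if $l_x\leq l_y$. The halving argument below was used for rectangles by Correa et al.~\cite{CFPS}.

\begin{corollary}\label{cor:half}
A longest legal sequence of rightward forces in an interval graph $G=(V,E)$ can be found in polynomial time. Its length is at least $(|V|-Z(G))/2$.
\end{corollary}
\begin{proof}
Give each rightward force $(x,y)$ the nested pair $(I_x,I_x\cap I_y)$. Every arc of the resulting interval nest digraph is an arc of $D(G)$. Conversely, suppose that two rightward forces $(x,y)$ and $(x',y')$ are joined in both directions in $D(G)$. Then $l_{x'}\leq l_{y'}\leq r_x$ and $l_x\leq l_y\leq r_{x'}$, so $I_x$ meets $I_{x'}$. The intervals $I_x,I_{x'},I_{y'}$ now meet pairwise, and therefore $I_x$ meets $I_{x'}\cap I_{y'}$. Likewise $I_{x'}$ meets $I_x\cap I_y$. So the two digraphs have the same strong independent sets of rightward forces. A largest one can be found by Theorem~\ref{thm:fjj} and ordered by Lemma~\ref{lem:acyclic}.

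For the bound, take a largest strong independent set of $D(G)$. Replacing each force $(x,y)$ in it by $(y,x)$ gives another one, and in one of these two sets at least half of the forces are rightward.
\end{proof}

\section{Graphs of Interval Systems}\label{sec:systems}
An \emph{interval system} $(P,F)$ consists of a finite set $P$ of points on the real line and a family $F$ of nonempty sets of consecutive points of $P$. We call such sets \emph{intervals of $P$}. The graph $G(P,F)$ has a vertex for each point $q\in P$, which we identify with $\{q\}$, and a vertex for each $v\in F$; two vertices are adjacent if the corresponding sets intersect. Taking convex hulls shows that $G(P,F)$ is an interval graph. Note that $P$ is an independent set of it. In this section, $G=G(P,F)$ and $n=|P|+|F|$.

\begin{definition}
A \emph{selection} is a set $\Sigma$ of pairs $(v,q)$ with $q\in v\in F$ such that no two distinct pairs $(v,q),(v',q')\in\Sigma$ satisfy both $q'\in v$ and $q\in v'$.
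\end{definition}

In other words, a selection is a strong independent set of $D(G)$ in which every force goes from an interval to a point. The following is immediate from the definition.

\begin{observation}\label{obs:selection}
No interval and no point occurs in two pairs of a selection. If $(v,q)$ and $(v',q')$ are distinct pairs of a selection and $v\subseteq v'$, then $q'\notin v$.
\end{observation}

\begin{lemma}\label{lem:two}
The number $n-Z(G)$ is the maximum of $|\Sigma_0|+|\Sigma_1|$ over all selections $\Sigma_0,\Sigma_1$ that have no point in common.
\end{lemma}
\begin{proof}
Given two sets $\Sigma_0,\Sigma_1$ of pairs $(v,q)$ with $q\in v\in F$, consider the set of forces
$$R=\{(v,q)\colon (v,q)\in\Sigma_0\}\cup\{(q,v)\colon (v,q)\in\Sigma_1\}.$$
Two forces $(v,q),(v',q')$ are joined in both directions in $D(G)$ exactly when $q'\in v$ and $q\in v'$, and the same is true of $(q,v),(q',v')$. The forces $(v,q)$ and $(q',v')$ are joined in both directions exactly when $q=q'$. So $R$ is strong independent if and only if $\Sigma_0$ and $\Sigma_1$ are selections with no point in common.

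By Theorem~\ref{thm:encode}, it remains to show that some largest strong independent set has this form. Take any largest one, and replace each force $(v,v')$ with $v,v'\in F$ by $(v,q)$, where $q\in v\cap v'$. This only shrinks the second interval of the force, so no new arcs arise. No two forces become equal, as they would otherwise have been joined in both directions. The resulting set is as required.
\end{proof}

Selections also control the minimum rank.

\begin{lemma}\label{lem:ranklower}
Let $A$ be a matrix over any field that fits $G$, and let $X=\{q\in P\colon A_{qq}\neq 0\}$. If $\Sigma$ is a selection that uses no point of $X$, then $\rank A\geq |X|+2|\Sigma|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:acyclic}, we can list $\Sigma$ as $(v_1,q_1),\ldots,(v_k,q_k)$ so that $q_j\notin v_i$ for $i<j$. The matrix $W=(A_{v_iq_j})$ is then triangular with a nonzero diagonal. Since $P$ is independent, the principal submatrix of $A$ on $X$, $\{q_1,\ldots,q_k\}$ and $\{v_1,\ldots,v_k\}$ has the form
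$$\begin{pmatrix}\Delta&0&*\\0&0&W^{\mathsf T}\\ *&W&*\end{pmatrix},$$
where $\Delta$ is diagonal and nonsingular. Its determinant is $\pm\det\Delta\,(\det W)^2\neq 0$.
\end{proof}

The hypothesis of the next lemma says that $\mathcal{B}$ generates $F$ outside $X$, in the sense of Gy\H{o}ri~\cite{Gyori}.

\begin{lemma}\label{lem:rankupper}
Let $X\subseteq P$, and let $\mathcal{B}$ be a family of intervals of $P$. Suppose that for every $v\in F$ and every $q\in v\setminus X$, there is some $b\in\mathcal{B}$ with $q\in b\subseteq v$. Then $\mr^\K(G)\leq |X|+2|\mathcal{B}|$ for every infinite field $\K$.
\end{lemma}
\begin{proof}
We define vectors indexed by the vertices of $G$, whose nonzero entries are distinct indeterminates. For $q\in X$, the vector $\xi_q$ is nonzero on the vertices that contain $q$. For $b\in\mathcal{B}$, the vector $\alpha_b$ is nonzero on the vertices that contain $b$, and $\beta_b$ is nonzero on the vertices that meet $b$. Let
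$$A=\sum_{q\in X}\xi_q\xi_q^{\mathsf T}+\sum_{b\in\mathcal{B}}\bigl(\alpha_b\beta_b^{\mathsf T}+\beta_b\alpha_b^{\mathsf T}\bigr).$$
Each off-diagonal entry of $A$ is a sum of distinct monomials, and the sum is empty if the two vertices are nonadjacent. Now let $v,w$ be adjacent. We may assume that $v\in F$, and we choose $q\in v\cap w$. If $q\in X$, then $\xi_q(v)\xi_q(w)$ occurs in $A_{vw}$. Otherwise there is some $b\in\mathcal{B}$ with $q\in b\subseteq v$, and $\alpha_b(v)\beta_b(w)$ occurs in $A_{vw}$. So $A_{vw}$ is a nonzero polynomial. As $\K$ is infinite, the indeterminates can be given values at which none of these polynomials vanishes. The resulting matrix fits $G$ and has rank at most $|X|+2|\mathcal{B}|$.
\end{proof}

\section{Interval Graphs}\label{sec:int}
A \emph{set system} $H$ is a finite family of nonempty finite sets, in which repetitions are allowed. The members of these sets are the \emph{elements} of $H$. A \emph{cover} is a set of elements that meets every set of $H$, and a \emph{packing} is a subfamily of pairwise disjoint sets. We write $\tau(H)$ for the least size of a cover and $\nu(H)$ for the largest size of a packing. We call $H$ \emph{planar} if its bipartite incidence graph is planar.

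\subsection{The Construction}
\begin{definition}\label{def:layout}
A \emph{layout} of $H$ is a digraph obtained from the incidence graph of $H$ by directing each edge from the set to the element and subdividing it at least once, together with a partition of the nodes into linearly ordered \emph{layers} $1,2,\ldots,\ell$ such that
\begin{enumerate}
\item[(i)] every arc goes from some layer to the next one, and
\item[(ii)] if $(u,w)$ and $(u',w')$ are arcs, and $u<u'$ in the same layer, then $w\leq w'$.
\end{enumerate}
The subdividing nodes are called \emph{relays}. For an element $e$ of a set $h$, the directed path from $h$ to $e$ is called a \emph{route}.
\end{definition}

The next lemma is a layered form of the theorem of Di Battista, Liu and Rival~\cite{DLR} on upward drawings of planar bipartite graphs.

\begin{lemma}\label{lem:layout}
A layout of a planar set system can be computed in polynomial time.
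\end{lemma}
\begin{proof}
Every planar graph has a \emph{visibility representation}, which can be found in linear time~\cite{RT,TT}. In it, the vertices are disjoint vertical segments, each edge is a horizontal segment that joins the segments of its two ends and meets no other vertical segment, and all coordinates are integers of size linear in the number of vertices. Take such a representation of the incidence graph and multiply all coordinates by $8$. Enlarge each vertical segment to a rectangle by extending it by $1$ to the left and right, and by $3$ upwards and downwards. This creates no new intersections.

Place each set at the midpoint of the bottom side of its rectangle, and each element at the midpoint of the top side of its rectangle. Within each rectangle, join this point by straight segments to the points where the horizontal segments reach the boundary. Each incidence is now a curve that rises from a set, runs horizontally at an even height, and rises to an element. These curves are disjoint except for common ends. Let the layers be the horizontal lines at odd heights, each ordered from left to right, and put a relay wherever the interior of a curve meets such a line. Every set and element lies on one of these lines, and every curve receives a relay. Condition (i) is clear, and (ii) holds because the curves do not cross.
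\end{proof}

From now on, we fix a planar set system $H$ and a layout of it. The arcs entering a node are ordered by their tails, and the arcs leaving a node are ordered by their heads. We build an interval system $(P,F)$ in three steps.
\medskip

\noindent\textit{Step 1: the list of intervals.} We first name the members of $F$.
\begin{itemize}
\item A set $h$ of $H$ contributes one interval $z_h$.
\item A relay or element $u$, with entering arcs $a_1,\ldots,a_k$ in this order, contributes the intervals
$$c_{a_2},\ \ldots,\ c_{a_k},\ g_u,\ c_{a_1},$$
in this order. (For a relay, $k=1$.) We call $c_a$ the \emph{chord} of the arc $a$ and $g_u$ the \emph{guard} of $u$. The chord $c_{a_1}$ is the \emph{main chord} of $u$, and is also written $m_u$.
\end{itemize}
We concatenate these lists, going through the layers in increasing order and through the nodes of each layer in their order. Each interval belongs to the node that contributed it, and to the layer of that node.
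\medskip

\noindent\textit{Step 2: the points.} Each $v\in F$ receives a \emph{block} $B(v)$ of new points, which are said to belong to the layer of $v$. The block of $z_h$ has $|h|+1$ points, the block of the main chord of an element has one point, and all other blocks have two points. Let $P$ be the union of the blocks. We order $P$ by a linear order $\prec$ in which the blocks appear one after another, in the order of Step~1. The last point of $B(v)$ is denoted by $d(v)$.

Each arc $a$ of the layout has a \emph{port} $p_a\in P$. The ports of the arcs leaving a set $h$ are, in order, the first $|h|$ points of $B(z_h)$. The port of the arc leaving a relay $u$ is the first point of $B(m_u)$.

If the $i$-th point in the order $\prec$ belongs to layer $t$, we place it on the real line at $(-1)^t\,i$. Thus the layers are laid out alternately to the left and to the right of the origin, moving outwards.
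\medskip

\noindent\textit{Step 3: the contents of the intervals.} Let $z_h=B(z_h)$. If $u$ is a node of layer $t$ with entering arcs $a_1,\ldots,a_k$, and $a$ is one of these arcs, let
\begin{align*}
c_a&=\{q\in P\colon q\preceq p_a\}\cup\{q\mbox{ in layer }t\colon q\preceq d(c_a)\},\\
g_u&=\{q\in P\colon q\prec p_{a_1}\}\cup\{q\mbox{ in layer }t\colon q\preceq d(g_u)\}.
\end{align*}
These are sets of consecutive points on the line. Indeed, $p_a$ belongs to layer $t-1$, so $p_a$ and $d(c_a)$ lie on opposite sides of the origin. The set $c_a$ consists of the points $q\preceq p_a$ on the first side and the points $q\preceq d(c_a)$ on the second side, which are exactly the points from $p_a$ to $d(c_a)$. The same reasoning applies to $g_u$. Hence $(P,F)$ is an interval system. We let $G=G(P,F)$ and $n=|P|+|F|$. Both $G$ and its intervals can be computed from $H$ in polynomial time.
\medskip

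For example, let $H$ consist of the single set $h=\{e\}$, and let its route have one relay $u$. Numbered according to $\prec$, the points appear on the line as $9,8,7,2,1,3,4,5,6$. The ports are $1$ and $5$, and the intervals are
\begin{gather*}
z_h=\{2,1\},\qquad g_u=\{3,4\},\qquad m_u=\{1,3,4,5,6\},\\
g_e=\{8,7,2,1,3,4\},\qquad m_e=\{9,8,7,2,1,3,4,5\}.
\end{gather*}

The idea is that each interval would like to take one point in each of two disjoint selections. The interval $z_h$ then has to take a port. This pushes the next chord off that port and on to the next one, and so on along a route. When the disturbance reaches an element, one pair is lost. It is lost only once, however many disturbances arrive there.

\begin{observation}\label{obs:structure}
The following statements hold.
\begin{enumerate}
\item[(a)] For each $v\in F$, we have $B(v)\subseteq v$, every point $q\in v$ satisfies $q\preceq d(v)$, and $d(v)$ is not a port.
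\item[(b)] If $a,a'$ are arcs whose heads $w,w'$ lie in the same layer and $p_a\prec p_{a'}$, then $w\leq w'$.
\item[(c)] If $a_1$ is the first arc entering $u$, then $m_u$ is the disjoint union of $g_u$, $\{p_{a_1}\}$ and $B(m_u)$.
\item[(d)] Let $a_1$ be the first arc entering an element $e$, and let $a=(u,e)$ be another arc entering it. Then $p_{a_1}\in c_a$ and $g_u\subseteq c_a\subseteq m_e\cup g_u\cup\{p_a\}$.
\end{enumerate}
\end{observation}
\begin{proof}
Statements (a) and (c) follow directly from the definitions, and (b) follows from Definition~\ref{def:layout}(ii) and the order of the ports of a set. For (d), let $e$ be in layer $t$, and note that $u$ is a relay in layer $t-1$. We have $p_{a_1}\prec p_a$, so $p_{a_1}\in c_a$. The point $p_a$ comes immediately after $d(g_u)$ in the order $\prec$. This shows both that $g_u\subseteq c_a$ and that every point of layer $t-1$ preceding $p_a$ lies in $g_u$. The points of $c_a$ in layers below $t-1$ lie in $m_e$. So do its points in layer $t$, because $d(c_a)\prec d(m_e)$.
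\end{proof}

We now describe the selections that we shall use. Let $C$ be any set of elements, and let $L$ be any set of arcs that contains exactly one arc leaving each set of $H$. For $\varepsilon\in\{0,1\}$, we define a set of pairs $\Sigma_\varepsilon(L,C)$. An interval $v$ in a layer $t\not\equiv\varepsilon\pmod 2$ is paired with $d(v)$. The intervals in a layer $t\equiv\varepsilon\pmod 2$ are treated as follows.
\begin{enumerate}
\item The interval $z_h$ is paired with the port of the arc of $L$ that leaves $h$.
\item A guard is paired with the first point of its block.
\item If a relay has entering arc $a$ and leaving arc $a'$, then $c_a$ is paired with $p_{a'}$ if $a'\in L$, and with $p_a$ otherwise.
\item If $e\notin C$ is an element, then $c_a$ is paired with $p_a$ for every arc $a$ entering $e$.
\item If $e\in C$, then $m_e$ is left unpaired, and each other chord of $e$ is paired with the first point of its block.
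\end{enumerate}
We say that an arc is \emph{absorbed} if its head is an element of $C$, or a relay whose leaving arc is in $L$.

\begin{lemma}\label{lem:selections}
The sets $\Sigma_0(L,C)$ and $\Sigma_1(L,C)$ are selections, and their sizes add up to $2|F|-|C|$. Counted over both of them,
\begin{enumerate}
\item[(a)] a point that is not a port is used at most once, and
\item[(b)] the port $p_a$ is used twice if $a$ is in $L$ and is not absorbed, is unused if $a$ is absorbed and is not in $L$, and is used once otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim about the sizes is clear. An interval $v$ is paired with $d(v)$ in one of the two sets. In the other, it is paired with a different point of $B(v)$, or with $p_a$ if $v=c_a$, or with nothing. This gives (a). The port $p_a$ is paired with the interval whose block contains it exactly when $a\in L$, and with $c_a$ exactly when $a$ is not absorbed. This gives (b).

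Now suppose that $\Sigma_\varepsilon(L,C)$ contains distinct pairs $(v,q)$ and $(v',q')$ with $q'\in v$ and $q\in v'$. We may assume that $v$ precedes $v'$ in the list of Step~1. By Observation~\ref{obs:structure}(a), we have $q'\preceq d(v)$, and so $q'\notin B(v')$. Hence $v'=c_{a'}$ and $q'=p_{a'}$ for some arc $a'$, and the layer $t$ of $v'$ satisfies $t\equiv\varepsilon\pmod 2$. As $q'$ belongs to layer $t-1$ and $q'\preceq d(v)$, the interval $v$ belongs to layer $t-1$ or layer $t$. In both cases, we shall show that $q$ is a point of layer $t-1$ with $q\succ p_{a'}$. Such a point is not in $c_{a'}$, so this will be a contradiction.

If $v$ belongs to layer $t-1$, then $q=d(v)$. We have $p_{a'}\preceq d(v)$, and equality is impossible because $d(v)$ is not a port.

Suppose then that $v$ belongs to layer $t$. Let $w$ and $w'$ be the nodes of $v$ and $v'$, so that $w\leq w'$. Since $v$ contains the point $p_{a'}$ of layer $t-1$, it is a chord or a guard. If $v$ is a chord, let $a$ be its arc, and if $v=g_w$, let $a$ be the first arc entering $w$. In either case $p_{a'}\prec p_a$, as $p_{a'}\in v$ and $v\neq c_{a'}$. Observation~\ref{obs:structure}(b) gives $w'\leq w$, and so $w=w'$. Thus $a'$ and $a$ both enter $w$, and $a$ is not the first arc to do so. It follows that $v=c_a$ and that $w$ is an element. Since $c_{a'}$ is paired with $p_{a'}$, we have $w\notin C$, and therefore $q=p_a\succ p_{a'}$.
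\end{proof}

\subsection{The Zero Forcing Problem in Interval Graphs}
\begin{lemma}\label{lem:zf}
We have $n-Z(G)=2|F|-\tau(H)$.
\end{lemma}
\begin{proof}
Let $C$ be a minimum cover. For each set $h$, choose a route from $h$ to an element of $C$, and let $L$ consist of the arcs of the chosen routes. Every arc of $L$ is absorbed. By Lemma~\ref{lem:selections}, the selections $\Sigma_0(L,C)$ and $\Sigma_1(L,C)$ have no point in common, and Lemma~\ref{lem:two} gives $n-Z(G)\geq 2|F|-\tau(H)$.

For the other inequality, let $\Sigma_0,\Sigma_1$ be any selections with no point in common. We say that $v$ \emph{takes} $q$ if $(v,q)$ lies in one of them, and that $v$ is \emph{full} if it occurs in both. By Observation~\ref{obs:selection}, no point is taken by two intervals, a full interval takes two distinct points, and
\begin{equation}\label{eq:guard}
\mbox{no interval takes a point of a full interval properly contained in it.}
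\end{equation}
We assign each interval to one element. The intervals of an element $e$, and those of the relays on routes ending at $e$, are assigned to $e$. The interval $z_h$ is assigned to an arbitrary element of $h$. Let $C$ be the set of elements to which some interval that is not full has been assigned. Then $|\Sigma_0|+|\Sigma_1|\leq 2|F|-|C|$, so by Lemma~\ref{lem:two} it is enough to show that $C$ is a cover.

Suppose that $h\cap C=\emptyset$ for some set $h$. Then $z_h$ is full, as are all intervals of the relays and elements on the routes from $h$. Only one point of $z_h$ is not a port, so $z_h$ takes the port of the first arc of some route. Let this route end at $e$.
\medskip

\noindent\textit{Claim.} For every arc $a$ of this route, $p_a$ is taken by an interval other than $c_a$.

This holds for the first arc. Suppose that it holds for an arc $a$ entering a relay $u$, and let $a'$ be the arc leaving $u$. By~(\ref{eq:guard}) and Observation~\ref{obs:structure}(c), the two points taken by $m_u=c_a$ lie in $\{p_a\}\cup B(m_u)$. Since $p_a$ is taken by another interval, they are the two points of $B(m_u)$, one of which is $p_{a'}$. The claim follows by induction.
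\medskip

Let $a=(u,e)$ be the last arc of the route, and let $a_1$ be the first arc entering $e$. By~(\ref{eq:guard}) and Observation~\ref{obs:structure}(c), the two points taken by $m_e=c_{a_1}$ are $p_{a_1}$ and the only point of $B(m_e)$. The claim now shows that $a\neq a_1$. Choose $\varepsilon$ with $(m_e,p_{a_1})\in\Sigma_\varepsilon$, and let $q$ be the point with $(c_a,q)\in\Sigma_\varepsilon$. We apply Observation~\ref{obs:structure}(d). As $p_{a_1}\in c_a$ and $\Sigma_\varepsilon$ is a selection, we have $q\notin m_e$. By~(\ref{eq:guard}) we have $q\notin g_u$, and by the claim $q\neq p_a$. This contradicts $c_a\subseteq m_e\cup g_u\cup\{p_a\}$.
\end{proof}

\begin{theorem}\label{thm:zf}
Given an interval graph $G$ and an integer $k$, it is NP-complete to decide whether $Z(G)\leq k$.
\end{theorem}
\begin{proof}
The problem is in NP, since the forcing process can be simulated. Finding a minimum vertex cover of a planar graph $J$ is NP-hard~\cite{GJS}. Let $H$ be the family of edges of $J$. Its incidence graph is a subdivision of $J$ without its isolated vertices, so $H$ is planar, and $\tau(H)$ is the least size of a vertex cover of $J$. The theorem follows from Lemmas~\ref{lem:layout} and~\ref{lem:zf}.
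\end{proof}

\subsection{The Minimum Rank Problem in Interval Graphs}
The next two lemmas show that the minimum rank of the same graph $G$ is determined by the packings of $H$.

\begin{lemma}\label{lem:mrupper}
For every infinite field $\K$, we have $\mr^\K(G)\leq 2|F|-\nu(H)$.
\end{lemma}
\begin{proof}
Let $\mathcal{K}$ be a maximum packing. Let $F_0$ consist of the intervals $z_h$ with $h\in\mathcal{K}$, together with the main chords of all relays and elements on the routes from these sets. Let $X$ be the union of the blocks of the members of $F_0$. Note that $X$ contains the port of every arc on these routes.

We obtain a family $\mathcal{B}$ from $F\setminus F_0$ as follows. Consider a route from a set of $\mathcal{K}$, with last arc $a=(u,e)$. Since $\mathcal{K}$ is a packing, no other such route ends at $e$. If $a$ is not the first arc entering $e$, we replace $c_a$ by $b_e=c_a\cap m_e$. This is an interval of $P$, and it contains the port of the first arc entering $e$ by Observation~\ref{obs:structure}(d). All guards belong to $\mathcal{B}$.

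We verify the hypothesis of Lemma~\ref{lem:rankupper} for each $v\in F$. It is trivial if $v\in\mathcal{B}$, and also if $v=z_h\in F_0$, since then $v\subseteq X$. If $v=m_u\in F_0$, then by Observation~\ref{obs:structure}(c), it is the union of $g_u\in\mathcal{B}$, the block $B(m_u)\subseteq X$, and one port. This port lies in $X$, unless $u$ is an element for which a replacement was made, in which case it lies in $b_u\subseteq m_u$. Finally, if $v=c_a$ was replaced, where $a=(u,e)$, then Observation~\ref{obs:structure}(d) gives $c_a=b_e\cup g_u\cup\{p_a\}$, and $p_a\in X$.

Lemma~\ref{lem:rankupper} now yields
$$\mr^\K(G)\leq |X|+2|F\setminus F_0|=2|F|+\sum_{v\in F_0}\bigl(|B(v)|-2\bigr).$$
For each $h\in\mathcal{K}$, the interval $z_h$ contributes $|h|-1$ to the sum, the main chords of the relays contribute $0$, and the main chords of the $|h|$ elements contribute $-1$ each. So the sum is $-|\mathcal{K}|$.
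\end{proof}

\begin{lemma}\label{lem:mrlower}
For every field $\K$, we have $\mr^\K(G)\geq 2|F|-\nu(H)$.
\end{lemma}
\begin{proof}
Let $A$ fit $G$, and let $X=\{q\in P\colon A_{qq}\neq 0\}$. Call a set $h$ of $H$ \emph{saturated} if $X$ contains the ports of all arcs on all routes from $h$. Let $\mathcal{K}$ be a maximal packing consisting of saturated sets. By maximality, we can choose for each saturated set $h$ an element $e(h)\in h$ that lies in some member of $\mathcal{K}$. Let $C$ be the set of the chosen elements.

We define a set $L$ of arcs. For each saturated set $h$, it contains the whole route from $h$ to $e(h)$. For each other set $h$, we choose an arc with its port outside $X$ on some route from $h$, and put into $L$ the part of that route up to and including this arc. The only arcs of $L$ that can fail to be absorbed are the last arcs of these partial routes. By Lemma~\ref{lem:selections}, each point of $X$ is therefore used at most once in $\Sigma_0(L,C)$ and $\Sigma_1(L,C)$ together.

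Every $e\in C$ lies in exactly one set $h\in\mathcal{K}$, and we have $e=e(h)$ for exactly $|\mathcal{K}|$ of these elements. For each of the other $|C|-|\mathcal{K}|$ elements, consider the last arc of the route from $h$ to $e$. It is absorbed, it is not in $L$, and its port lies in $X$ because $h$ is saturated. By Lemma~\ref{lem:selections}(b), this port is unused. Hence at most $|X|-|C|+|\mathcal{K}|$ pairs of the two selections use a point of $X$. After deleting these pairs, we have two selections avoiding $X$ whose sizes add up to at least
$$(2|F|-|C|)-(|X|-|C|+|\mathcal{K}|)=2|F|-|X|-|\mathcal{K}|.$$
Applying Lemma~\ref{lem:ranklower} to the larger of the two, we get $\rank A\geq 2|F|-|\mathcal{K}|\geq 2|F|-\nu(H)$.
\end{proof}

With $\kappa=n-2|F|$, Lemmas~\ref{lem:layout}, \ref{lem:zf}, \ref{lem:mrupper} and~\ref{lem:mrlower} give our main result.

\begin{theorem}\label{thm:main}
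Given a planar set system $H$, one can compute in polynomial time an interval graph $G$ and an integer $\kappa$ such that $Z(G)=\kappa+\tau(H)$ and, for every field $\K$, $M^\K(G)\leq\kappa+\nu(H)$, with equality if $\K$ is infinite.
\end{theorem}

\begin{theorem}\label{thm:mr}
For every infinite field, and in particular for $\mathbb{R}$, computing the minimum rank of an interval graph is NP-hard.
\end{theorem}
\begin{proof}
Finding a maximum independent set in a planar graph $J$ without isolated vertices is NP-hard~\cite{GJS}. Let $H$ have, for each vertex of $J$, the set of edges incident with that vertex. The incidence graph of $H$ is a subdivision of $J$, and the packings of $H$ correspond to the independent sets of $J$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:gap}
For every $k\geq 1$, there is an interval graph $G$ on $O(k)$ vertices such that $Z(G)-M^\K(G)\geq k$ for every field $\K$.
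\end{corollary}
\begin{proof}
The three edges of a triangle form a planar set system with $\tau=2$ and $\nu=1$. Take $k$ disjoint copies of the graph that Theorem~\ref{thm:main} gives for it. Both $Z$ and $M^\K$ are additive over disjoint unions.
\end{proof}

\begin{theorem}\label{thm:equal}
Given an interval graph $G$, it is NP-hard to decide whether $M(G)=Z(G)$. It is also NP-hard to decide whether $M^\K(G)=Z(G)$ for some field $\K$.
\end{theorem}
\begin{proof}
De Berg and Khosravi~\cite{dBK} proved that satisfiability is NP-complete for formulas of the following kind. Each clause has at most three literals, which are all positive or all negative, and the variable--clause incidence graph is drawn without crossings, with the variables on a line, the positive clauses above it and the negative clauses below it. Eliminating clauses with one literal by unit propagation either decides the instance or leaves a formula of the same kind. So we may assume that every clause has at least two distinct literals.

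Given such a formula on $N$ variables, let $H$ consist of the clauses, viewed as sets of literals, and the $N$ sets $\{x,\bar x\}$. Replacing each variable in the drawing by a short vertical path through $x$, $\{x,\bar x\}$ and $\bar x$ shows that $H$ is planar. There are $2N$ elements and every set has at least two of them, so $\nu(H)\leq N$, and the sets $\{x,\bar x\}$ show that $\nu(H)=N$. A cover of size $N$ contains exactly one literal of each variable and meets every clause, so $\tau(H)=N$ if and only if the formula is satisfiable. By Theorem~\ref{thm:main}, we have $M(G)=Z(G)$ if the formula is satisfiable, and $M^\K(G)<Z(G)$ for every field $\K$ if it is not.
\end{proof}

\section{Concluding Remarks}
Theorems~\ref{thm:encode} and~\ref{thm:zf} imply that the strong independent set problem is NP-hard in interval digraphs, even if the intervals are given and $S_x$ meets $T_x$ for every $x$. This by-product is essentially known, as the independent set problem for rectangles that meet a common line~\cite{CFPS}. Such hardness results allow the rectangles to be chosen freely. In zero forcing, every ordered pair of adjacent vertices is available, and the guards in our construction are there to rule out the unwanted pairs.

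The graphs that we construct contain large induced stars, whereas the unit interval graphs are the interval graphs with no induced $K_{1,3}$. We do not know whether $Z(G)$ or $M(G)$ is NP-hard to compute in interval graphs with no induced $K_{1,r}$ for some fixed $r$. Lemma~\ref{lem:rankupper} needs a large field, so the complexity of the minimum rank of interval graphs over a fixed finite field is left open. Finally, it would be of interest to improve the factor $2$ in Corollary~\ref{cor:half} for $n-Z(G)$, and to find out how well $Z(G)$ itself can be approximated in interval graphs.

\end{document}
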